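\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newcounter{thm}[section]
\renewcommand{\thethm}{\thesection.\arabic{thm}}
\newenvironment{thm}[1]{\par\medskip\refstepcounter{thm}\noindent\textbf{\thethm. #1.}\ \itshape\ignorespaces}{\par\medskip}
\newcommand{\parit}[1]{\par\medskip\noindent\textit{#1}}
\newcommand{\qeds}{\hfill$\square$\par\medskip}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Hess}{Hess}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\labelenumi}{(\alph{enumi})}

\begin{document}

\title{Globalization of $n$-point comparisons}
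\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that, for Riemannian manifolds, Toponogov's theorem is the strongest globalization theorem in geodesic spaces.
This is true among all closed conditions, quadratic or not, on any fixed number of points.
We also show that the bipolar comparison does not globalize even in closed Riemannian manifolds.
\end{abstract}

\section{Introduction}

\paragraph{Closed conditions.}
An \emph{$n$-point condition} is a closed set $C$ of semimetrics on $\{1,\dots,n\}$.
It \emph{holds} in a metric space $X$ if the distances $|x_i-x_j|_X$ form an element of $C$ for every array $(x_1,\dots,x_n)$ in $X$.
This property passes to subspaces and to Gromov--Hausdorff limits.
The condition is \emph{quadratic} if it is given by a system of inequalities $\sum a_{i,j}\cdot|x_i-x_j|_X^2\ge0$.

The condition holds \emph{locally} in $X$ if it holds in a neighborhood of each point.
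It \emph{globalizes} in a class of spaces if, within this class, it holds whenever it holds locally.
The basic example is Alexandrov's 4-point comparison for curvature at least $\kappa$.
It globalizes in complete length spaces \cite{BGP}, and also in geodesic spaces, complete or not \cite{petrunin-glob}.
Both statements generalize Toponogov's theorem.

Nina Lebedeva, Anton Petrunin, and Vladimir Zolotov \cite{LPZ} proved that nonnegative curvature is the only nontrivial property described by a \emph{quadratic 4-point} condition with globalization.
They asked whether larger arrays give a new globalization theorem, and what happens for arbitrary closed conditions.
The following theorem addresses both questions; its proof is in Section~\ref{sec:glob}.
We write $\MM^m(\kappa)$ for the complete simply connected space of dimension $m\ge2$ and constant curvature~$\kappa$.

\begin{thm}{Main theorem}\label{thm:main}
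Suppose that an $n$-point condition holds in $\MM^m(\kappa)$ and globalizes in geodesic spaces.
Then it holds in every complete $m$-dimensional Riemannian manifold with sectional curvature at least $\kappa$.
\end{thm}

Here $n$, $m$, and $\kappa$ are arbitrary, and no convexity or scale invariance is assumed.
Alexandrov's comparison meets the assumptions, so no other complete $m$-manifold can be added to the conclusion.

Call a condition \emph{nontrivial} if it holds in some length space with more than one point and fails in some other length space.

\begin{thm}{Corollary}\label{cor:quadratic}
Suppose that a nontrivial quadratic $n$-point condition globalizes in geodesic spaces.
\begin{enumerate}
\item The condition holds in all complete Riemannian manifolds with nonnegative sectional curvature.
\item Any curvature tensor that has a negative sectional curvature occurs at a point of a Riemannian manifold such that the condition fails in every neighborhood of this point.
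\end{enumerate}
\end{thm}

\paragraph{Complete spaces.}
Noncomplete spaces are used only once, to show that the condition holds in polyhedral spaces with curvature at least $\kappa$.
If this is known, then globalization in complete spaces is enough; see \ref{thm:complete}.

So a stronger globalization theorem for complete spaces would have to exclude some of these polyhedral spaces.
We do not decide whether such a theorem exists, but we rule out the natural candidate.
For candidates, the authors of \cite{LPZ} refer to their paper \cite{bipolar}.
Its central condition is the 4(1)-tree comparison, a quadratic 6-point condition from the family of bipolar comparisons.
It is strictly stronger than nonnegative curvature \cite{bipolar,lebedeva}, and it implies the Ma--Trudinger--Wang condition from optimal transport.

\begin{thm}{Theorem}\label{thm:bipolar}
There are Riemannian metrics on $\SSS^3$, arbitrarily $C^3$-close to the round one, that satisfy all bipolar comparisons locally, but do not satisfy the 4(1)-tree comparison.
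\end{thm}

\paragraph{Auxiliary results.}
Our argument also bears on Mikhael Gromov's problem of describing curvature conditions by finite arrays \cite[1.19$_+$]{gromov}.
By a \emph{convex ball} we mean a closed $m$-dimensional ball with a smooth Riemannian metric and strictly convex boundary; it is considered with its length metric.

\begin{thm}{Proposition}\label{prop:description}
Let $\mathcal{C}$ be a closed $\mathrm{O}(m)$-invariant set of curvature tensors that contains all tensors with positive curvature operator.
Suppose that some $n$-point condition holds in a convex ball if and only if all curvature tensors of the ball lie in $\mathcal{C}$.
Then $\mathcal{C}$ contains all tensors with nonnegative sectional curvature.
\end{thm}

In particular, for $m\ge4$, nonnegativity of the curvature operator has no description of this type, however large $n$ is.

The reason is that a small $n$-point array sees the metric only along finitely many geodesics.
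A conformal change that is trivial along these geodesics keeps the distances in the array.
We show that such a change can increase certain linear functions of the curvature tensor everywhere in a ball, by an amount that does not depend on the array.
Globalization allows us to repeat this step, and only a sectional curvature can stop the process.

Section~\ref{sec:tensors} contains the necessary linear algebra.
Section~\ref{sec:poly} provides the starting point of the process, and Section~\ref{sec:conf} provides the step.
Theorem~\ref{thm:bipolar} is proved in Section~\ref{sec:bipolar}, which can be read independently.
An embedding lemma is postponed to Section~\ref{sec:aux}.

\section{Curvature tensors}\label{sec:tensors}

Let $\cR$ be the Euclidean space of algebraic curvature tensors on $\RR^m$.
Our sign convention makes $R(x,y,x,y)$ the sectional curvature for an orthonormal pair $x,y$.
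Given quadratic forms $P$ and $Q$, define $P\wedge Q\in\cR$ by
\[(P\wedge Q)(x,y,x,y)=\tfrac12\cdot\bigl(P(x)\cdot Q(y)+P(y)\cdot Q(x)\bigr)-P(x,y)\cdot Q(x,y).\]
If $\delta$ denotes the Euclidean form, then $I=\delta\wedge\delta$ is the curvature tensor of the unit sphere.
For linear functions $\alpha$ and $\beta$, the tensor $2\cdot\alpha^2\wedge\beta^2$ is the square of the 2-form $\alpha\wedge\beta$.

We need two closed convex cones $\cG\subset\cS\subset\cR$.
The cone $\cS$ consists of tensors with nonnegative sectional curvature.
The cone $\cG$ is generated by the tensors $\alpha^2\wedge\beta^2$; in the terminology of \cite{petrunin-poly}, its elements have nonnegative \emph{cosectional curvature}.
Note that $P\wedge Q\in\cG$ if $P,Q\ge0$.
A tensor orthogonal to $\cG$ has zero sectional curvature, so $\cG$ spans $\cR$ and has nonempty interior.
All tensors in $\Int\cG$ have positive curvature operator.

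\begin{thm}{Lemma}\label{lem:gauss}
Any $R\in\Int\cG$ can be written as
\[R=\sum_{a,b=1}^k\langle\nu_a,\nu_b\rangle\cdot Q_a\wedge Q_b,\]
where the forms $Q_1,\dots,Q_k$ are positive definite and span the space of quadratic forms, and $\nu_1,\dots,\nu_k$ is a basis of $\RR^k$ with $\langle\nu_a,\nu_b\rangle>0$ for all $a$ and $b$.
\end{thm}

\parit{Proof.}
Finite sums $\sum P_a\wedge P_a$ with positive definite $P_a$ form a convex subset of $\cG$.
It is dense, since $(\alpha^2+\beta^2)\wedge(\alpha^2+\beta^2)=2\cdot\alpha^2\wedge\beta^2$.
Therefore it contains $\Int\cG$.
Subtract from $R$ a small sum of this type whose forms span all quadratic forms, and apply the last statement to the difference.
We get $R=\sum_{a=1}^kP_a\wedge P_a$ for a spanning collection of positive definite forms.

Let $e_1,\dots,e_k$ be the standard basis of $\RR^k$.
It remains to set $\nu_a=e_a+\eps\cdot(e_1+\dots+e_k)$ for small $\eps>0$, and to define $Q_a$ by $\sum Q_a\cdot\nu_a=\sum P_a\cdot e_a$.
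\qeds

\begin{thm}{Lemma}\label{lem:rank}
Suppose that a linear function $T\colon\cR\to\RR$ is nonnegative on $\cG$ and takes a negative value on $\cS$.
Then there are linearly independent vectors $v_1,\dots,v_d\in\RR^m$ such that $d\ge4$ and
\[T(P\wedge\delta)=P(v_1)+\dots+P(v_d)\]
for every quadratic form $P$.
\end{thm}

\parit{Proof.}
The function $P\mapsto T(P\wedge\delta)$ is nonnegative on nonnegative forms.
Hence it has the stated presentation for some $d\ge0$.
Let $\pi$ be the orthogonal projection onto the span $E$ of $v_1,\dots,v_d$.

The function $q(\alpha,\beta)=T(\alpha^2\wedge\beta^2)$ is a nonnegative quadratic form in each argument.
If $\alpha$ vanishes on $E$ and $|\beta|\le1$, then $\delta-\beta^2\ge0$ gives
\[0\le q(\alpha,\beta)\le T(\alpha^2\wedge\delta)=0.\]
It follows that $q(\alpha,\beta)=q(\alpha\circ\pi,\beta\circ\pi)$ for all $\alpha$ and $\beta$.
Since $\cG$ spans $\cR$, we get $T(R)=T(\pi^*R)$ for any $R\in\cR$.

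Assume $d\le3$, so all bivectors and all 2-forms on $E$ are decomposable.
Then any $R\in\cS$ defines a nonnegative form on $\bigwedge^2E$, and this form is a sum of squares of decomposable 2-forms.
Thus $\pi^*R\in\cG$ and $T(R)\ge0$, a contradiction.
\qeds

\section{Polyhedral spaces}\label{sec:poly}

A \emph{$\kappa$-polyhedral space} is a compact length space glued from finitely many simplices of constant curvature $\kappa$.
Denote by $\mathcal{P}^m(\kappa)$ the class of $m$-dimensional $\kappa$-polyhedral spaces that have curvature at least $\kappa$ in the sense of Alexandrov.

\begin{thm}{Observation}\label{obs:poly}
If a condition holds in $\MM^m(\kappa)$ and globalizes in geodesic spaces, then it holds in every space $X\in\mathcal{P}^m(\kappa)$.
\end{thm}

\parit{Proof.}
Let $X'\subset X$ be the set of points with tangent cone $\RR^m$.
Near each point, $X$ is a $\kappa$-cone over its space of directions.
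Hence $X'$ is open and locally isometric to $\MM^m(\kappa)$; it is also dense in $X$.

In a finite-dimensional Alexandrov space, the tangent cones at the interior points of a geodesic are isometric to each other \cite{petrunin-par}.
So a geodesic with ends in $X'$ lies in $X'$.
Thus $X'$ is a geodesic space, and the condition holds in it.
Since the condition is closed, it holds in $X$.
\qeds

The next statement is a variant of Petrunin's local approximation theorem \cite{petrunin-poly}, and the use of convex submanifolds of high codimension is his idea.
We include a proof because we need the approximating spaces to be compact, with the curvature bound holding up to the boundary.

\begin{thm}{Proposition}\label{prop:approx}
Let $p$ be a point in an $m$-dimensional Riemannian manifold, and let its curvature tensor $R_p$ lie in $\kappa\cdot I+\Int\cG$.
If a condition holds in all spaces of $\mathcal{P}^m(\kappa)$, then it holds in a neighborhood of $p$.
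\end{thm}

\parit{Proof.}
Apply \ref{lem:gauss} to $R_p-\kappa\cdot I$; we get forms $Q_a$ and vectors $\nu_a$.
Identify a neighborhood of a point in $\MM^{m+k}(\kappa)$ with a neighborhood of the origin in $\RR^m\times\RR^k$ by central projection.
In this chart the metric is Euclidean at the origin, and geodesics run along straight lines.
The covariant acceleration of a curve $z(t)$ is therefore $\ddot z+\vartheta(\dot z)\cdot\dot z$ for a 1-form $\vartheta$.

For an array of functions $F=(f_1,\dots,f_k)$ on the ball $B_r\subset\RR^m$, consider the graph
\[x\mapsto x+f_1(x)\cdot\nu_1+\dots+f_k(x)\cdot\nu_k.\]
It induces a length metric $d_F$ on $B_r$.
Fix a small $\eps>0$ and assume $r<\eps$.
Call $F$ \emph{admissible} if each $f_a$ is convex, and its supremum norm and Lipschitz constant are less than $\eps$.
In this case $d_F$ is 2-bi-Lipschitz to the Euclidean metric.

\parit{Smooth graphs.}
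Let $F$ be smooth and admissible.
The second fundamental form of its graph is $\sum\nabla^2f_a\cdot\nu_a^\perp$, where $\nu_a^\perp$ is the normal component of $\nu_a$.
Let $\ell$ be the linear function that vanishes on $\RR^m$ and equals $1$ at each $\nu_a$.
Since $\eps$ is small, $\nu_a^\perp$ is close to $\nu_a$; hence
\[\langle\nu_a^\perp,\nu_b^\perp\rangle>0\qquad\text{and}\qquad\ell(\nu_a^\perp)>0.\]
By the Gauss formula and the first inequality, the graph has sectional curvature at least $\kappa$.
By the second inequality, any geodesic $z(t)$ of the graph satisfies
\[(\ell\circ z)''+\vartheta(\dot z)\cdot(\ell\circ z)'\ge0,\]
so $\ell\circ z$ attains its maximum at an endpoint.

Suppose that the set
\[D_F=\{\,x\in B_r: f_1(x)+\dots+f_k(x)\le\lambda\,\}\]
is nonempty and lies in $B_{r/20}$.
Any two of its points are joined by a $d_F$-shortest path in $B_{r/2}$, and, by the above, this path stays in $D_F$.
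Thus $(D_F,d_F)$ is a compact Alexandrov space with curvature at least $\kappa$.

\parit{Piecewise linear graphs.}
By \ref{lem:embedding}, a neighborhood of $p$ is isometric to the graph of a $C^2$-smooth array $F$ such that $f_a(0)=0$, $df_a(0)=0$, and $\nabla^2f_a(0)>0$; the point $p$ corresponds to $0$.
Choose $r$ so that $F$ is admissible and strictly convex on $\bar B_r$.
Then choose $\lambda>0$ so that $\sum f_a>2\cdot\lambda$ outside $B_{r/20}$.

Let $f_a^j$ be the maximum of the affine functions tangent to $f_a$ at the points of a finite $\tfrac1j$-net in $B_r$.
The supremum norm and the Lipschitz constant of $f_a^j-f_a$ tend to zero; hence $d_{F^j}\to d_F$.
For large $j$, the array $F^j$ is admissible, and $D_{F^j}$ lies in $B_{r/20}$ and contains a fixed neighborhood of $0$.
So it is sufficient to show that $(D_{F^j},d_{F^j})\in\mathcal{P}^m(\kappa)$.

Fix a large $j$.
Mollification gives smooth admissible arrays $G^i$ that converge to $F^j$ uniformly.
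Since $\min\sum f^j_a<\lambda$, the convex sets $D_{G^i}$ converge to $D_{F^j}$.
Lower semicontinuity of length gives $\liminf d_{G^i}\ge d_{F^j}$.

To get the opposite inequality, divide $B_r$ into finitely many convex cells on which $F^j$ is affine.
The graph over each cell is a convex subset of $\MM^{m+k}(\kappa)$.
So an almost shortest path for $d_{F^j}$ can be taken polygonal, with each edge in one cell.
Push the edges into the interiors of their cells and reconnect them by short generic segments.
The new path meets the boundaries of the cells at finitely many points, so its $d_{G^i}$-length converges to its $d_{F^j}$-length.
Hence $d_{G^i}\to d_{F^j}$.

It follows that $(D_{F^j},d_{F^j})$ is a limit of compact Alexandrov spaces with curvature at least $\kappa$, so it is such a space itself.
It is subdivided into finitely many convex polytopes of curvature $\kappa$, and therefore belongs to $\mathcal{P}^m(\kappa)$.
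\qeds

\section{Conformal changes}\label{sec:conf}

In this section we work in normal coordinates centered at a point $p$ of a Riemannian manifold $(M,g)$.
The symbols $\nabla$ and $\nabla^2$ denote coordinate derivatives.
The constants in $O(r)$ may depend on $g$, but not on the array or on the parameters $\tau$ and $\eps$ below.

\begin{thm}{Key lemma}\label{lem:key}
Given $n$ and linearly independent vectors $v_1,\dots,v_d\in\RR^m$ with $d\ge4$, there are constants $a,b>0$ such that the following holds for any $(M,g)$, any $p$, and all sufficiently small $r>0$.

For any $x_1,\dots,x_n\in\bar B_r$ and any $\tau\in(0,r^2)$, there is a smooth function $u$ on $B_{2\cdot r}$ such that
\begin{enumerate}
\item $0\le u\le b\cdot r^2$, $\ |\nabla u|\le b\cdot r$, $\ |\nabla^2u|\le b$, and
\[\nabla^2u(v_1)+\dots+\nabla^2u(v_d)\ge a;\]
\item for any $\eps\in[0,1]$, the space $X=(\bar B_r,e^{-2\cdot\eps\cdot u}\cdot g)$ is a convex ball, and
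\[e^{-\tau}\cdot|x_i-x_j|_M\le|x_i-x_j|_X\le|x_i-x_j|_M\]
for all $i$ and $j$.
\end{enumerate}
\end{thm}

It is essential that $a$, $b$, and $r$ do not depend on the array.
Its points may cluster, and the geodesics between them may cross or almost overlap.

\parit{Proof.}
Choose a Euclidean norm $\|{\cdot}\|$ on $\RR^m$ in which $v_1,\dots,v_d$ are orthonormal, and set
\[Lf=\nabla^2f(v_1)+\dots+\nabla^2f(v_d).\]
Since $r$ is small, the ball $\bar B_r$ is convex in $M$.

For each of the $n^2$ pairs $\sigma=(i,j)$, let $\gamma_\sigma$ be the geodesic $[x_ix_j]$.
Set $\phi_\sigma=\exp_{x_i}^{-1}$; here the tangent space at $x_i$ is identified with $\RR^m$ by the coordinates.
These maps are defined in a fixed neighborhood of $p$, and their derivatives of each order are uniformly bounded.
On $B_{2\cdot r}$ we have $\phi_\sigma=O(r)$ and $d\phi_\sigma=\mathrm{id}+O(r)$.

Choose a line through the origin that contains $\phi_\sigma(\gamma_\sigma)$.
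Let $\Pi_\sigma$ be the $\|{\cdot}\|$-orthogonal projection along this line, and set
\[q_\sigma=\|\Pi_\sigma\circ\phi_\sigma\|^2,\qquad s_\sigma=q_\sigma+\tau.\]
On $B_{2\cdot r}$ we have
\[\nabla^2q_\sigma(w)=2\cdot\|\Pi_\sigma w\|^2+O(r)\cdot\|w\|^2,
\qquad
\|dq_\sigma\|^2\le(4+O(r))\cdot q_\sigma.\]
The kernel of $\Pi_\sigma$ is one-dimensional, so $\sum_l\|\Pi_\sigma v_l\|^2\ge d-1\ge3$.
Hence $Ls_\sigma\ge6-O(r)$, and for small $r$ we get
\begin{equation}\label{eq:super}
L(s_\sigma^{-1/4})
=-\tfrac14\cdot s_\sigma^{-5/4}\cdot\Bigl(Ls_\sigma-\tfrac54\cdot\sum_l\frac{ds_\sigma(v_l)^2}{s_\sigma}\Bigr)
\le-\tfrac18\cdot s_\sigma^{-5/4}.
\end{equation}
Define
\[W=\sum_\sigma s_\sigma^{-1/4},\qquad u=W^{-4}.\]

\parit{(a).}
Set $s=\min_\sigma s_\sigma$; then
\[s^{-1/4}\le W\le n^2\cdot s^{-1/4}.\]
In particular, $u\le s$.
For small $r$, we also have
\[s\le c\cdot r^2,\qquad|\nabla W|\le c\cdot s^{-3/4},\qquad|\nabla^2W|\le c\cdot s^{-5/4},\]
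where $c$ depends only on $n$ and the norm $\|{\cdot}\|$.
Since
\[\nabla u=-4\cdot W^{-5}\cdot\nabla W,
\qquad
\nabla^2u=20\cdot W^{-6}\cdot(dW)^2-4\cdot W^{-5}\cdot\nabla^2W,\]
the three upper bounds follow.
By \eqref{eq:super}, $LW\le-\tfrac18\cdot s^{-5/4}$.
Therefore
\[Lu\ge-4\cdot W^{-5}\cdot LW\ge\tfrac12\cdot n^{-10}.\]

\parit{(b).}
The Christoffel symbols of $e^{-2\cdot\eps\cdot u}\cdot g$ are $O(r)$.
So the function $x\mapsto|x|^2$ has positive definite Hessian in this metric, and $X$ is a convex ball.
Since $u\ge0$ and $\gamma_\sigma\subset\bar B_r$, we get $|x_i-x_j|_X\le|x_i-x_j|_M$.

Since $u\le q_\sigma+\tau$, we have
\[e^{-2\cdot\eps\cdot u}\cdot g\ge e^{-2\cdot\tau}\cdot g_\sigma,
\qquad\text{where}\qquad
g_\sigma=e^{-2\cdot q_\sigma}\cdot g.\]
Both $q_\sigma$ and $dq_\sigma$ vanish along $\gamma_\sigma$.
Hence $\gamma_\sigma$ solves the geodesic equation of $g_\sigma$ and has the same length as in $g$.
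The metrics $g_\sigma$ form a $C^\infty$-precompact family on a fixed neighborhood of $p$.
So for small $r$, the curve $\gamma_\sigma$ is length-minimizing for $g_\sigma$, which proves the remaining inequality.
\qeds

Given a condition $C$, call a tensor $R\in\cR$ \emph{good} if $C$ holds near every point, in every Riemannian $m$-manifold, at which the curvature tensor equals $R$ in some orthonormal frame.
Let $\cU_C$ be the interior of the set of good tensors.
From now on we identify $\cR$ with its dual space.

\begin{thm}{Proposition}\label{prop:step}
Suppose that an $n$-point condition $C$ globalizes in convex balls.
Let $T\in\cR$ be nonnegative on $\cG$, but not on $\cS$.
Then the following holds for all $T'$ sufficiently close to $T$.

If an open round ball $\mathcal{B}\subset\cR$ lies in $\cU_C$, and $T'$ is its inward normal vector at a point $R\in\partial\mathcal{B}$, then $R\in\cU_C$.
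\end{thm}

\parit{Proof.}
Take the vectors $v_1,\dots,v_d$ provided by \ref{lem:rank} and the constants $a,b$ provided by \ref{lem:key}.
The function $T$ is positive on the compact set
\[\mathcal{K}=\{\,2\cdot P\wedge\delta:\ |P|\le b,\ T(P\wedge\delta)\ge a\,\}.\]
Assume that $T'$ is so close to $T$ that it is positive on $\mathcal{K}$ as well.
Then we can fix $\eps\in(0,1)$ and $\eta>0$ such that $\mathcal{B}$ contains the $(2\cdot\eta)$-neighborhood of $R+\eps\cdot\mathcal{K}$.

Suppose that $|R_p-R|<\eta$ at a point $p$ of $(M,g)$.
We need to show that $C$ holds in $\bar B_r$ for small $r$.
Choose an array $(x_1,\dots,x_n)$ in $\bar B_r$, and let $u$ and $X$ be as in \ref{lem:key}.
The curvature tensor of a metric $e^{-2\cdot w}\cdot g$ is
\begin{equation}\label{eq:conf}
e^{-2\cdot w}\cdot\bigl(R_g+(2\cdot\Hess w+2\cdot(dw)^2-|dw|^2\cdot g)\wedge g\bigr).
\end{equation}
Apply this formula to $w=\eps\cdot u$.
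In the orthonormalized coordinate frame, the curvature tensor of $X$ at any point is
\[R_p+2\cdot\eps\cdot\nabla^2u\wedge\delta+O(r).\]
By \ref{lem:key}(a), it lies in $\mathcal{B}\subset\cU_C$ if $r$ is small; the required bound on $r$ depends neither on the array nor on $\tau$.

The boundary of $X$ is strictly convex, so $X$ is locally isometric to a subset of the manifold $(B_{2\cdot r},e^{-2\cdot\eps\cdot u}\cdot g)$.
Therefore $C$ holds in $X$ locally, and hence globally.
By \ref{lem:key}(b), the distances $|x_i-x_j|_X$ converge to $|x_i-x_j|_M$ as $\tau\to0$.
Since $C$ is closed, it holds for our array in $M$.
\qeds

\section{Globalization}\label{sec:glob}

\begin{thm}{Theorem}\label{thm:sweep}
Suppose that an $n$-point condition $C$ globalizes in convex balls and $\cU_C\supset\kappa\cdot I+\Int\cG$.
Then $\cU_C\supset\kappa\cdot I+\Int\cS$.
Moreover, $C$ holds locally in every Riemannian $m$-manifold with sectional curvature at least~$\kappa$.
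\end{thm}

As in the proof of Hopf's maximum principle, we will touch the exceptional set by a ball with a suitable normal vector.

\parit{Proof.}
The set
\[\cF=\{\,R\in\cR:\kappa\cdot I+R\notin\cU_C\,\}\]
is closed and does not meet $\Int\cG$.
Suppose that it contains a tensor $R_1\in\Int\cS$.
Choose $R_0\in\Int\cG$ so small that $D=R_1-R_0\in\cS$.
Choose $\rho>0$ such that the open ball of radius $2\cdot\rho$ centered at $R_0$ lies in $\Int\cG$.

Given small $\eps>0$, minimize the function
\[\Phi(R,t,G)=|R_0+t\cdot D+G-R|^2+\rho^2\cdot t+\eps\cdot|R|^2\]
over $R\in\cF$, $t\ge0$, and $G\in\cG$.
This function is proper, so it has a minimum point $(R,t,G)$.
The minimal value is at most $\Phi(R_1,1,0)<2\cdot\rho^2$.
Set
\[Y=R_0+t\cdot D+G,\qquad T_\eps=Y-R.\]
Then $|T_\eps|<2\cdot\rho$ and $\eps\cdot|R|^2<2\cdot\rho^2$; in particular, $\eps\cdot R\to0$ as $\eps\to0$.

If $t=0$, then $R=(R_0-T_\eps)+G\in\Int\cG$, which is impossible.
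So $t>0$.
Varying $t$ and $G$, we get
\[\langle T_\eps,D\rangle=-\tfrac12\cdot\rho^2
\qquad\text{and}\qquad
\langle T_\eps,G'\rangle\ge0\quad\text{for all }G'\in\cG.\]
Pass to a sequence $\eps\to0$ along which $T_\eps$ converges.
Its limit $T$ is nonnegative on $\cG$ and negative at $D\in\cS$.

As a function of its first argument, $\Phi$ equals $(1+\eps)\cdot|R-\tfrac1{1+\eps}\cdot Y|^2$ plus a constant.
Hence the open ball with center $\tfrac1{1+\eps}\cdot Y$ and with $R$ on its boundary does not meet $\cF$.
Its inward normal vector at $R$ is
\[Y-(1+\eps)\cdot R=T_\eps-\eps\cdot R,\]
which converges to $T\ne0$.
Translating this ball by $\kappa\cdot I$ and applying \ref{prop:step}, we get $R\notin\cF$ for small $\eps$, a contradiction.

Now let $(M,g)$ have sectional curvature at least $\kappa$.
Choose normal coordinates at a point, and consider the metrics $g_\eps=e^{-2\cdot\eps\cdot|x|^2}\cdot g$ for $\eps\in(0,1)$.
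By \eqref{eq:conf}, their sectional curvature on $\bar B_r$ is at least $\kappa+\eps\cdot(4-O(r^2))$.
So, for a small fixed $r$, each space $(\bar B_r,g_\eps)$ is a convex ball with curvature tensors in $\cU_C$.
Therefore $C$ holds in it.
Letting $\eps\to0$, we get that $C$ holds in $\bar B_r\subset M$.
\qeds

\begin{thm}{Theorem}\label{thm:complete}
Suppose that an $n$-point condition holds in all spaces of $\mathcal{P}^m(\kappa)$ and globalizes in complete geodesic spaces.
Then it holds in every complete $m$-dimensional Riemannian manifold with sectional curvature at least~$\kappa$.
\end{thm}

\parit{Proof.}
Convex balls are complete and geodesic.
So, by \ref{prop:approx}, the assumptions of \ref{thm:sweep} are met.
Thus the condition holds in the manifold locally, and hence globally.
\qeds

\parit{Proof of the main theorem.}
Combine \ref{obs:poly} and \ref{thm:complete}.
\qeds

\parit{Proof of \ref{cor:quadratic}.}
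A nontrivial quadratic condition holds in all Euclidean spaces \cite[Section~2]{LPZ}, so (a) follows from the main theorem.

To prove (b), let $\kappa<0$ be the minimal sectional curvature of a tensor $R$.
Suppose that it is attained on the plane $E$ with orthonormal basis $e_1,e_2$.
By minimality,
\begin{equation}\label{eq:critical}
R(e_1,e_2,x,w)=0\qquad\text{for any }x\in E\text{ and }w\perp E.
\end{equation}
Write the metric of $\MM^2(\kappa)$ in normal coordinates on $E$, and subtract its Taylor polynomial of degree 2.
Denote by $h$ the pullback of the difference by the orthogonal projection $\RR^m\to E$.
The metric
\[g_x(y,y)=|y|^2-\tfrac13\cdot R(x,y,x,y)+h_x(y,y)\]
is defined near the origin and has curvature tensor $R$ there.
By \eqref{eq:critical}, the functions $g(e_i,w)$ and $\partial_wg(e_i,e_j)$ vanish on $E$ for $w\perp E$.
So $E$ is totally geodesic, and its curvature is $\kappa$.

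Suppose that the condition holds near the origin.
Then it holds in $\MM^2(\kappa)$ locally, and hence globally.
A quadratic condition is scale-invariant.
Scaling down three geodesic rays with a common origin, we see that it holds in the tripod.
By globalization, it holds in every finite connected metric graph with degrees at most 3.
Any finite metric space is a limit of subsets of such graphs, so the condition holds in all metric spaces, a contradiction.
\qeds

\parit{Proof of \ref{prop:description}.}
Denote the condition by $C$.
Every point of a convex ball lies in an arbitrarily small convex ball inside it.
So if $C$ holds locally in a convex ball, then all its curvature tensors lie in $\mathcal{C}$, and $C$ holds globally.
Considering small convex balls, we also get $\Int\cG\subset\cU_C\subset\mathcal{C}$.
By \ref{thm:sweep}, $\Int\cS\subset\mathcal{C}$; it remains to take the closure.
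\qeds

\section{Bipolar comparison}\label{sec:bipolar}

Let us recall the definitions from \cite{bipolar}.
An array $(p,q,a_1,\dots,a_k,b_1,\dots,b_l)$ satisfies the \emph{$k(l)$-tree comparison} if it has a model array in Hilbert space in which the distances $|p-q|$, $|p-a_i|$, and $|q-b_j|$ are preserved, and no distance is decreased.
These comparisons are called \emph{bipolar}.

In a Riemannian manifold, set $c(x,y)=\tfrac12\cdot|x-y|^2$.
For vectors $v,\xi,\eta\in\mathrm{T}_p$ with $v$ in the injectivity domain, the \emph{cross-curvature} is
\[S(v;\xi,\eta)=-\left.\frac{\partial^4}{\partial s^2\,\partial t^2}\right|_{s=t=0}c\bigl(\exp_p(s\cdot\xi),\exp_p(v+t\cdot\eta)\bigr).\]
By the main theorem of \cite{bipolar}, \textit{a complete Riemannian manifold with the 4(1)-tree comparison has $S\ge0$ for all such $v$, $\xi$, and $\eta$.}
The same inequality for $\xi\perp\eta$ is the Ma--Trudinger--Wang condition.
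Young-Heon Kim \cite{kim} showed that the latter does not follow from positive curvature.
Our example shows that it does not even follow from $S\ge0$ for all short $v$ and all $\xi,\eta$.

The proof of the next lemma is a local version of arguments by Young-Heon Kim and Robert McCann \cite{kim-mccann} and from \cite{bipolar}.

\begin{thm}{Lemma}\label{lem:local-bipolar}
Let $M$ be a closed Riemannian manifold with nonnegative sectional curvature.
If $S(v;\xi,\eta)\ge0$ for all sufficiently short $v$ and all $\xi,\eta$, then all bipolar comparisons hold in every sufficiently small ball in $M$.
\end{thm}

\parit{Proof.}
All points below are close to each other, and $\log_p$ denotes the local inverse of $\exp_p$.
Let us show that the function
\begin{equation}\label{eq:concave}
u\mapsto c(b,\exp_pu)-\tfrac12\cdot|u|^2
\end{equation}
is concave on a small ball in $\mathrm{T}_p$.
Given a short vector $v$ and any $\eta$, set $y(t)=\exp_p(v+t\cdot\eta)$, $q=y(0)$, and
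\[x(s)=\exp_q\bigl((1-s)\cdot\log_qp+s\cdot\log_qb\bigr),
\qquad
\psi(s)=\left.\partial_t^2\right|_{t=0}c(x(s),y(t)).\]
Then $\psi(0)=|\eta|^2$.
The gradient of $c({\cdot},y(t))$ at $p$ is $-v-t\cdot\eta$, so $\psi'(0)=0$.

The gradient of $c(x(s),{\cdot})$ at $q$ is affine in $s$.
Hence $\psi''$ depends only on the velocity of $y$ at $t=0$, and not on its acceleration.
To compute $\psi''(s_0)$, we can therefore replace $y$ by a curve $t\mapsto\exp_{x(s_0)}(v'+t\cdot\eta')$.
After that, for the same reason, we can replace $x$ by a geodesic.
Thus $\psi''(s_0)=-S(v';\dot x(s_0),\eta')\le0$.
It follows that $\psi(1)\le|\eta|^2$, which proves the concavity.

Now take a bipolar array with poles $p$ and $q$.
Set $v=\log_pq$ and $A=d_v\exp_p$.
By the Rauch comparison, $|A|\le1$.
So the form
\[\|u+w\|^2=|u|^2+2\cdot\langle Au,w\rangle+|w|^2,\qquad u\in\mathrm{T}_p,\ w\in\mathrm{T}_q,\]
is nonnegative on $\mathrm{T}_p\oplus\mathrm{T}_q$, and the quotient by its kernel is a Euclidean space.
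Consider the model array
\[\tilde p=0,\qquad\tilde q=v,\qquad\tilde a_i=\log_pa_i,\qquad\tilde b_j=v+\log_qb_j.\]
It preserves the required distances.
The function \eqref{eq:concave} lies below its tangent plane at $v$; for $w=\log_qb$ this means that
\[|b-\exp_pu|_M^2\le|w|^2-2\cdot\langle A(u-v),w\rangle+|u-v|^2=\|u-v-w\|^2.\]
This takes care of the pairs $(a_i,b_j)$.
The remaining inequalities follow from the hinge comparison at $p$ and at $q$.
\qeds

For a unit-speed geodesic, denote by $J(s)$ the Jacobi operator on its normal space, written in a parallel frame.
On the unit sphere, $J\equiv1$.

\begin{thm}{Lemma}\label{lem:jacobi}
There is $\eps_0>0$ with the following property.
Suppose that
\[|J-1|\le\eps_0,\qquad|J'|\le\eps_0,\qquad J''\ge-\eps_0\]
along all unit-speed geodesics in a closed Riemannian manifold.
Then $S(v;\xi,\eta)\ge0$ for all sufficiently short $v$ and all $\xi,\eta$.
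\end{thm}

\parit{Proof.}
Let $H_v$ be the Hessian of $c({\cdot},\exp_pv)$ at $p$, and let $K_v=g-H_v$.
Fix a unit vector $\xi$ and set $F(v)=K_v(\xi,\xi)$.
Then $F$ is smooth, and $S(v;\xi,\eta)=\partial_\eta^2F(v)$.

Write $v=s\cdot\xi+y$ with $y\perp\xi$.
Since $K_v(v,{\cdot})=0$, we have $F(v)=K_v(y,y)/s^2$ for $s\ne0$.
Therefore
\[F(s\cdot\xi+y)=\langle f(s)y,y\rangle+O(|y|^3),\]
where the remainder is smooth, and $f(s)$ is the operator of the form $K_{s\cdot\xi}/s^2$ on $\xi^\perp$.
The value $H_{s\cdot\xi}(y,y)$ is the minimum of
\[\int_0^1\bigl(|Y'|^2-s^2\cdot\langle J(s\cdot t)Y,Y\rangle\bigr)\cdot dt\]
over fields with $Y(0)=y$ and $Y(1)=0$.
Expanding it in powers of $s$, we get
\[f(s)=\tfrac13\cdot J+\tfrac1{12}\cdot J'\cdot s+\bigl(\tfrac1{60}\cdot J''+\tfrac1{45}\cdot J^2\bigr)\cdot s^2+O(s^3),\]
where $J$ and its derivatives are evaluated at $0$.

If $\eta=\xi+z$ with $z\perp\xi$, then
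\[S(v;\xi,\eta)=2\cdot\langle fz,z\rangle+4\cdot\langle f'z,y\rangle+\langle f''y,y\rangle+O\bigl(|y|\cdot(|y|+|z|)^2\bigr).\]
At $s=0$ the quadratic part is
\[\tfrac23\cdot\langle Jz,z\rangle+\tfrac13\cdot\langle J'z,y\rangle+\tfrac1{30}\cdot\langle J''y,y\rangle+\tfrac2{45}\cdot|Jy|^2.\]
It is positive definite if $\eps_0$ is small.
By compactness, there is $\beta>0$ such that $S\ge0$ if $|v|<\beta$ and the lines of $\xi$ and $\eta$ meet at an angle less than $\beta$.
For the remaining pairs of unit vectors, $S(0;\xi,\eta)=\tfrac23\cdot R(\xi,\eta,\xi,\eta)$ has a positive lower bound; so $S>0$ for short $v$.
\qeds

\parit{Proof of \ref{thm:bipolar}.}
Let $(\theta,x)$, $x=(x_1,x_2)$, be Fermi coordinates along a great circle in $\SSS^3$.
The round metric is $g_0=d\theta^2+|dx|^2+O(|x|^2)$.
Set
\[P(x)=\Lambda\cdot(x_1^2-x_2^2)^2,
\qquad
h=-P(x)\cdot d\theta^2-N\cdot|x|^4\cdot|dx|^2.\]
We will choose a large constant $\Lambda$ first, and then a large constant $N$.
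Fix a smooth function $\chi\colon\RR\to[0,1]$ that equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$, and set
\[\chi_k(x)=\chi(-\tfrac1k\cdot\ln|x|),\qquad g_k=g_0+\chi_k\cdot h.\]
Note that $\chi_k=1$ near the circle, $\chi_k=0$ for $|x|\ge e^{-k}$, and $|\nabla^j\chi_k|=O(\tfrac1k\cdot|x|^{-j})$ for $j\ge1$.
Since $h$ is homogeneous of degree 4 in $x$, we get that
\begin{equation}\label{eq:C3}
g_k\to g_0\ \text{ in }C^3
\qquad\text{and}\qquad
\nabla^4(g_k-g_0)=\chi_k\cdot\nabla^4h+O(\tfrac1k).
\end{equation}

\parit{Failure of the comparison.}
Take $p=(0,0)$, $v=\partial_\theta$, $\xi=\partial_{x_1}$, and $\eta=\partial_{x_2}$.
By \eqref{eq:C3}, the injectivity radius of $g_k$ exceeds $1=|v|$ for large $k$.
The metrics $g_k$ and $g_0$ have the same 3-jet along the circle.
So replacing $g_0$ by $g_k$ moves the points $\exp_p(s\cdot\xi)$ and $\exp_p(v+t\cdot\eta)$ by $O(|s|^3)$ and $O(|t|^3)$, respectively; these moves do not affect the derivative in the definition of $S$.

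In both metrics, the geodesic $\gamma\colon[0,1]\to\SSS^3$ between these two points is given by
\[\theta=\tau,\qquad x_1=s\cdot\alpha(\tau),\qquad x_2=t\cdot\beta(\tau),\]
up to terms of order $s^2+t^2$; here $\alpha(\tau)=\sin(1-\tau)/\sin1$ and $\beta(\tau)=\sin\tau$.
Use each of the two geodesics as a competitor for the energy in the other metric.
This shows that the value of $c$ changes by
\[\tfrac12\cdot\int_0^1h(\dot\gamma,\dot\gamma)\cdot d\tau
=-\tfrac\Lambda2\cdot\int_0^1(s^2\cdot\alpha^2-t^2\cdot\beta^2)^2\cdot d\tau,\]
up to terms of order 5 in $(s,t)$.
Hence
\[S_{g_k}(v;\xi,\eta)=S_{g_0}(v;\xi,\eta)-4\cdot\Lambda\cdot\int_0^1\alpha^2\cdot\beta^2\cdot d\tau.\]
The right-hand side depends neither on $N$ nor on $k$.
Fix $\Lambda$ so that it is negative; then $g_k$ does not satisfy the 4(1)-tree comparison.

\parit{Local comparison.}
By \ref{lem:local-bipolar}, it is sufficient to check the assumptions of \ref{lem:jacobi}.
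The bounds on $J$ and $J'$ follow from \eqref{eq:C3}.

The second covariant derivative of the curvature tensor vanishes for $g_0$.
In coordinates, it is a linear expression in the fourth derivatives of the metric, with constant coefficients, plus a smooth function of the 3-jet.
Therefore, for a geodesic of $g_k$ with unit velocity $\xi$ and a unit normal vector $y$, we get from \eqref{eq:C3} that
\[\langle J''y,y\rangle=\chi_k\cdot\Theta(\xi,y)+o(1)\]
uniformly as $k\to\infty$, where
\[\Theta(\xi,y)=-\tfrac12\cdot\partial_\xi^2\bigl(\partial_\xi^2h(y,y)+\partial_y^2h(\xi,\xi)-2\cdot\partial_\xi\partial_yh(\xi,y)\bigr).\]
Write $\xi=(\xi_0,\bar\xi)$ and $y=(y_0,\bar y)$ with $\bar\xi,\bar y\in\RR^2$, and set $w=\xi_0\cdot\bar y-y_0\cdot\bar\xi$.
Then
\[\Theta(\xi,y)=\tfrac12\cdot\nabla^4P(\bar\xi,\bar\xi,w,w)+16\cdot N\cdot|\bar\xi|^2\cdot\det(\bar\xi,\bar y)^2.\]
If the second term vanishes, then either $\bar\xi=0$ or $w=\mu\cdot\bar\xi$ for some $\mu$.
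In these cases the first term is $0$ or $12\cdot\mu^2\cdot P(\bar\xi)$, so it is nonnegative.
By compactness, we can fix $N$ such that $\Theta\ge-\eps_0/2$ for all $\xi$ and $y$ of coordinate length at most 2.
Then $J''\ge-\eps_0$ for all large $k$.
\qeds

\section{Auxiliary statements}\label{sec:aux}

The following lemma was used in the proof of \ref{prop:approx}, and we keep the notation from there.
It is a local form of Nash's perturbation theorem.
We follow the method of Matthias G\"unther \cite{gunther}, with one extra equation if $\kappa\ne0$.

\begin{thm}{Lemma}\label{lem:embedding}
Suppose that $R_p-\kappa\cdot I$ is presented as in \ref{lem:gauss}.
Then a neighborhood of $p$ is isometric to the graph in $\MM^{m+k}(\kappa)$ of a $C^2$-smooth array $(f_1,\dots,f_k)$ such that $p$ corresponds to $0$, and
\[f_a(0)=0,\qquad df_a(0)=0,\qquad\nabla^2f_a(0)>0.\]
\end{thm}

\parit{Proof.}
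If $\kappa\ne0$, realize $\MM^{m+k}(\kappa)$ in the quadric $\langle z,z\rangle=1/\kappa$ in Euclidean or Minkowski space.
By the Gauss formula, the graph of $(\tfrac12\cdot Q_1,\dots,\tfrac12\cdot Q_k)$ has curvature tensor $R_p$ at the origin.
Let $z$ be its parametrization by normal coordinates on a small closed ball $B\subset\RR^m$; lower indices of maps will denote partial derivatives.
Writing the metric $g$ near $p$ in normal coordinates, we get
\[g_{ij}-\langle z_i,z_j\rangle=O(|x|^3).\]
Multiply this difference by a rescaled cutoff function that equals $1$ near $0$ and is supported in a ball of radius $\rho$.
The resulting tensor $e_{ij}$ has norm $O(\rho^{1/2})$ in the H\"older space $C^{2,1/2}(B)$.

We look for a small map $v\in C^{2,1/2}(B)$ such that $z+v$ takes values in $\MM^{m+k}(\kappa)$ and
\begin{equation}\label{eq:nash}
\langle z_i,v_j\rangle+\langle z_j,v_i\rangle+\langle v_i,v_j\rangle=e_{ij}.
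\end{equation}
Extend $v$ to a compactly supported map on $\RR^m$ by a fixed bounded linear operator.
In the sense of distributions,
\begin{align*}
(\Delta-1)\langle v_i,v_j\rangle&=\partial_i\langle\Delta v,v_j\rangle+\partial_j\langle\Delta v,v_i\rangle+{}\\
&\quad+2\cdot\sum_l\langle v_{il},v_{jl}\rangle-2\cdot\langle\Delta v,v_{ij}\rangle-\langle v_i,v_j\rangle.
\end{align*}
Apply the bounded operator $(\Delta-1)^{-1}\colon C^{0,1/2}(\RR^m)\to C^{2,1/2}(\RR^m)$ and restrict to $B$.
We obtain
\[\langle v_i,v_j\rangle=\partial_iN_j(v)+\partial_jN_i(v)+N_{ij}(v),\]
where $N_i$ and $N_{ij}=N_{ji}$ are bounded quadratic maps from $C^{2,1/2}(B)$ to $C^{2,1/2}(B)$.
So it is sufficient to solve the system
\[\langle z_i,v\rangle=-N_i(v),\qquad
2\cdot\langle z_{ij},v\rangle=N_{ij}(v)-e_{ij},\qquad
2\cdot\langle z,v\rangle=-\langle v,v\rangle.\]
Its first two equations imply \eqref{eq:nash}.
The last one keeps $z+v$ on the quadric; it is omitted if $\kappa=0$.

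The forms $Q_a$ span all quadratic forms.
Hence the vectors $z_i$, the vectors $z_{ij}$ for $i\le j$, and (if $\kappa\ne0$) the vector $z$ are linearly independent at the origin.
We can assume that $B$ was chosen so that they are independent on all of $B$.
Then the left-hand side of the system has a smooth pointwise right inverse.
Applying it, we get an equation
\[v=\mathcal{L}(e)+\mathcal{N}(v)\]
in $C^{2,1/2}(B)$, where $\mathcal{L}$ is bounded linear and $\mathcal{N}$ is bounded quadratic.
For small $\rho$, the contraction principle gives a solution with norm $O(\rho^{1/2})$.

Near $0$, the map $z+v$ is an isometric embedding of $g$, and it is $C^2$-close to~$z$.
After an isometry of $\MM^{m+k}(\kappa)$ close to the identity, it sends $0$ to the origin and is tangent to $\RR^m$ there.
Its image is then the graph of an array with $\nabla^2f_a(0)$ close to $Q_a$.
\qeds

\section{Remarks}

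It is essential that the number of points is fixed.
The constants in \ref{lem:key} degenerate as $n\to\infty$, and this cannot be avoided: by \cite{petrunin-poly}, a Riemannian manifold that is a Lipschitz limit of nonnegatively curved polyhedral spaces has all its curvature tensors in $\cG$.
For $m\ge4$ this cone is strictly smaller than $\cS$, so Lipschitz approximation by polyhedral spaces cannot prove the main theorem by itself.

The bound $d\ge4$ appears twice, for unrelated reasons.
In \ref{lem:rank}, it is the first dimension with nondecomposable bivectors.
In \eqref{eq:super}, it is the first dimension in which a negative power of the distance to a line is superharmonic.

The main theorem extends at once to all subspaces of Gromov--Hausdorff limits of the manifolds in its statement.
We do not know whether it holds for all $m$-dimensional Alexandrov spaces with curvature at least $\kappa$.

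Two further parts of the question in \cite{LPZ} remain open.
First, a quadratic condition might globalize in complete spaces only, and exclude some nonnegatively curved polyhedral space; by \ref{thm:bipolar}, the $k(l)$-tree comparisons with $k\ge4$ and $l\ge1$ do not have this property.
Second, for $n\ge5$, a nontrivial quadratic condition with globalization might hold in some space that is not nonnegatively curved.
By \ref{cor:quadratic}(b), if this space is a Riemannian manifold, then the condition cannot be detected by the curvature tensor alone.

\end{document}
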